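\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\card}{card}
\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\E{\mathbb{E}}
\def\En{\mathcal{E}}
\def\eps{\varepsilon}

\begin{document}

\title{Zador's Theorem for Multiple Description Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimal quantizers of fixed dimension $k$ that produce $L$ descriptions of a source are studied at high rates, for $r$th power distortion. Each description has rate $R$ and must by itself achieve distortion $d$. The least distortion achievable from all descriptions together is shown to be asymptotic to $Q\,Z(f)^L d^{1-L}e^{-LrR/k}$ whenever $d\to0$ and $de^{rR/k}\to\infty$. Here $Z(f)$ is the functional of the source density that appears in Zador's theorem, and $Q$ does not depend on the source. The result holds for both fixed-rate and entropy-constrained quantization, with no restriction on the structure of the quantizers. The point and distortion densities of asymptotically optimal quantizers are also determined. For two descriptions and squared error, periodic clustering of the side codepoints improves on evenly spread designs in every dimension. In the scalar case it lowers the gap to the rate-distortion bound from about $2.60$\,dB to less than $2.40$\,dB.
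\end{abstract}

\section{Introduction}

A multiple description quantizer represents a source vector by several indices. Each index alone gives a coarse (side) reproduction, and all of them together give a fine (central) one. The information-theoretic problem, in which the dimension tends to infinity, goes back to El Gamal and Cover \cite{ElCo82} and to Ozarow \cite{Oza80}, who solved it for two descriptions of a Gaussian source. Zamir \cite{Zam99} extended Ozarow's solution to general sources at high resolution. Wang and Viswanath \cite{WaVi07} treated Gaussian sources with any number of descriptions.

In fixed dimension, the basic result for a single description is Zador's theorem \cite{Zad63}, whose general forms are due to Bucklew and Wise \cite{BuWi82}, Graf and Luschgy \cite{GrLu00}, and Gray, Linder, and Li \cite{GrLiLi02}. It gives the high-rate distortion of the best quantizer as an explicit functional of the source density times a universal constant. Bucklew \cite{Buc84} derived the point density of asymptotically optimal quantizers by showing that optimality is inherited by subregions. Kreitmeier and Linder \cite{KrLi12} used this method to obtain entropy and distortion densities of scalar quantizers under a R\'enyi entropy constraint.

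For several descriptions, the fixed-dimensional theory has been concerned with particular constructions. Vaishampayan \cite{Vai93} introduced scalar quantizers based on index assignments. Vaishampayan and Batllo \cite{VaBa98} found that the product of their central and side distortions does not depend on how one is traded for the other. Similar formulas were obtained for lattice quantizers by Vaishampayan, Sloane, and Servetto \cite{VSS01}, and for more than two descriptions in \cite{OJH06,ZOKK11}. The constants were then lowered by deforming the central cells \cite{GKK02,TiHe04a,TiHe04b}, by rearranging the index assignment \cite{BaCs04}, and by successive quantization \cite{CTBH06}. These results leave open how the \emph{best} quantizer behaves. To our knowledge it was not known, even in dimension one, whether its normalized distortion product converges, whether the limit is the same for all tradeoffs, or how it depends on the source.

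In this paper we answer these questions in every dimension and for any number of descriptions. Theorem~\ref{thm_main} is the analog of Zador's theorem for both usual definitions of rate, and Corollary~\ref{cor_dens} gives the point and distortion densities. As in Zador's theorem, the universal constant is defined by an extremal problem on a cube, and we do not evaluate it. Theorem~\ref{thm_bounds} bounds it for two descriptions, and shows that none of the scalar designs just mentioned is asymptotically optimal.

Section~\ref{sec_prelim} sets up the problem and compares our results with earlier ones. Section~\ref{sec_main} contains the limit theorem and the densities, and Section~\ref{sec_const} the bounds on the constant. Open questions are collected in Section~\ref{sec_concl}, and three lemmas are proved in the Appendix.

\section{Preliminaries and overview of results}
\label{sec_prelim}

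\subsection{Multiple description quantizers}

Fix integers $k\ge1$, $L\ge2$ and a real number $r\ge1$, and put $\theta=k/(k+r)$. We write $\|x\|$ for the Euclidean norm and $|E|$ for the Lebesgue measure of $E\subset\R^k$. Logarithms are natural.

A \emph{quantizer} $q$ on a Borel set $E\subset\R^k$ consists of finite or countable label sets $\I_1,\dots,\I_L$, measurable encoders $i_j:E\to\I_j$, side decoders $a_j:\I_j\to\R^k$, and a central decoder $a_0:\I_1\times\dots\times\I_L\to\R^k$. Its reproductions are
\[
q_j(x)=a_j(i_j(x))\quad(1\le j\le L),\qquad q_0(x)=a_0(i_1(x),\dots,i_L(x)).
\]
We call $a_j(i)$ the \emph{side codepoint} of the label $i$. Different labels may have the same side codepoint.

Let $X$ have distribution $P$ and density $f$, and let $E=\R^k$. The distortions of $q$ are $D_j(q)=\E\|X-q_j(X)\|^r$ for $0\le j\le L$. The rate of description $j$ is
\[
R^0_j(q)=\log\card\I_j\qquad\text{or}\qquad R^1_j(q)=H(i_j(X)),
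\]
where $H$ is Shannon entropy. Thus $\alpha=0$ will refer to fixed-rate and $\alpha=1$ to entropy-constrained quantization. The optimal performance is
\[
D^\alpha_f(R,d)=\inf\bigl\{D_0(q):\ R_j^\alpha(q)\le R\text{ and }D_j(q)\le d\text{ for }1\le j\le L\bigr\}.
\]

\subsection{The high-rate formula and the densities}

With $h(f)=-\int f\log f$, let
\[
Z_0(f)=\Bigl(\int f^\theta\Bigr)^{1/\theta},\qquad Z_1(f)=e^{rh(f)/k}.
\]
By Zador's theorem, the least distortion of a single description of rate $R$ is asymptotic to a universal constant times $Z_\alpha(f)e^{-rR/k}$. The side distortion $d$ can therefore range from order $e^{-rR/k}$ to order one. We prove that everywhere between these two extremes,
\begin{equation}
\label{eq_law}
D_f^\alpha(R,d)\sim Q_\alpha\,Z_\alpha(f)^L\,d^{1-L}e^{-LrR/k}.
\end{equation}
This includes the tradeoffs $d\asymp e^{-(1-a)rR/k}$, $0<a<1$, used in \cite{VaBa98,VSS01,ZOKK11}.

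Let $\mu_0$ be the probability measure with density $f^\theta/\int f^\theta$, and let $\mu_1=P$. We also show that along any asymptotically optimal sequence, both the central distortion and the total side distortion are spread over $\R^k$ according to $\mu_\alpha$. For $\alpha=0$ the side codepoints have limit distribution $\mu_0$.

\subsection{The constant for two descriptions}

Let $L=r=2$ and $k=1$. The rate-distortion bound of \cite{Oza80,Zam99} has the form \eqref{eq_law} with $Q_1$ replaced by $1/(16\pi^2e^2)$. Scalar designs are customarily compared by their distance from it, as in the following table.
\begin{center}
\begin{tabular}{lcc}
Design & Constant & Gap (dB)\\ \hline
Uniform central cells, diagonal index assignment \cite{VaBa98} & $1/576$ & $3.07$\\
Nonuniform central cells \cite{TiHe04a,TiHe04b} & $1/(64\pi^2)$ & $2.67$\\
Uniform central cells, index assignment of \cite{BaCs04} & $1/640$ & $2.61$\\
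Successive quantization \cite{CTBH06} & $\approx1/642$ & $2.60$\\
Theorem~\ref{thm_bounds} & $<1/672$ & $<2.40$
\end{tabular}
\end{center}
The gain comes from giving the two side codebooks periodic densities in opposite phase, with a period of the order of the side error. This oscillation is too fine to affect the limit distribution $\mu_0$.

\section{The high-rate limit and related results}
\label{sec_main}

Throughout this section $\alpha\in\{0,1\}$ is fixed.

\begin{definition}
For $\alpha=0$, the density $f$ is \emph{admissible} if $\E\|X\|^{r+\delta}<\infty$ for some $\delta>0$. For $\alpha=1$, it is admissible if $\int f|\log f|<\infty$ and $H(\lfloor X\rfloor)<\infty$, where the integer part is taken coordinatewise.
\end{definition}

These are the hypotheses of the single description theorems in \cite{GrLu00,GrLiLi02}. For $\alpha=0$, H\"older's inequality shows that $\int f^\theta<\infty$.

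\begin{theorem}
\label{thm_main}
There is a constant $Q_\alpha=Q_\alpha(k,r,L)\in(0,\infty)$ with the following property. If $f$ is admissible and
\begin{equation}
\label{eq_regime}
d_n\to0,\qquad d_ne^{rR_n/k}\to\infty,
\end{equation}
then
\[
\lim_{n\to\infty}e^{LrR_n/k}\,d_n^{L-1}\,D_f^\alpha(R_n,d_n)=Q_\alpha Z_\alpha(f)^L.
\]
\end{theorem}

\begin{remark}
There are two length scales in the problem, that of the central error and that of the side errors. The classical subdivision of a cube shrinks both by the same factor, so it cannot compare different tradeoffs. Lemma~\ref{lem_refine} supplies a second operation, which shrinks the central scale alone.
\end{remark}

As in \cite{GrLiLi02}, we work with a Lagrangian. Below, $c$ denotes positive constants that depend only on $k,r,L$. Cubes are parallel to the axes, and their boundaries are ignored.

\begin{definition}
A \emph{weighted quantizer} is a quantizer with a weight $w_j(i)>0$ for each label $i\in\I_j$. If $\alpha=0$, all weights are required to equal $1$. Given \emph{scales} $0<s\le t$, put $\lambda=(st^{L-1})^{k/L}$ and define
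\begin{gather*}
\rho(x)=\frac{\|x-q_0(x)\|^r}{s^r}+\frac1L\sum_{j=1}^L\frac{\|x-q_j(x)\|^r}{t^r},\qquad
\varphi(x)=\rho(x)-\frac1L\sum_{j=1}^L\log w_j(i_j(x)),\\
W(O)=\frac\lambda L\sum_{j=1}^L\ \sum_{i:\,a_j(i)\in O}w_j(i),\qquad W=W(\R^k).
\end{gather*}
The quantizer is \emph{finite} if its label sets are finite. The \emph{energy} of a finite weighted quantizer on a bounded set $E$ is $\En(q)=\int_E\varphi+W$. Finally,
\[
\gamma(t/s)=\inf\En(q)/|C|,
\]
where the infimum is over all cubes $C$ and all finite weighted quantizers $q$ on $C$.
\end{definition}

Dilating the space and both scales by $\sigma$ multiplies the energy by $\sigma^k$, so the infimum depends only on $t/s$. Quantizers on disjoint sets can be joined by taking disjoint unions of their label sets, and then their energies add. We call a finite weighted quantizer on a cube $C$ \emph{balanced} if the numbers $\int_C\|x-q_j(x)\|^rdx$, $\int_C\log w_j(i_j(x))\,dx$, and $\sum_iw_j(i)$ do not depend on $j\in\{1,\dots,L\}$.

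The next two lemmas are proved in the Appendix.

\begin{lemma}
\label{lem_grid}
Let $C$ be a cube of side $S$.
\begin{itemize}
\item[(a)] If $\kappa>0$ and $S\ge\kappa s$, there is a finite quantizer on $C$ with unit weights, label sets of equal size, and $q_1=\dots=q_L$, such that
\[
\rho\le c\kappa^r,\qquad W\le4^k\max\bigl\{S/\kappa,\ (S/\kappa)^{1/L}t^{1-1/L}\bigr\}^k.
\]
\item[(b)] Let $0<\eta\le1$ and $S\ge\eta^{-1/(k+r)}t$. If $E\subset C$ and $|C\setminus E|\le\eta|C|$, then any finite weighted quantizer on $E$ extends to one on $C$ whose energy is larger by at most $c\eta^\theta|C|$. The new labels have weight $1$, and $\rho\le c/\eta$ on $C\setminus E$.
\end{itemize}
\end{lemma}

\begin{lemma}
\label{lem_neg}
Consider a weighted quantizer on $E$ with $W<\infty$. Let $u\ge0$ satisfy $\int_Eu(1+|\log u|)<\infty$, and write $\varphi^-=\max(-\varphi,0)$. For every Borel set $A\subset E$ and every $\eps>0$,
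\begin{align}
\int_Au\varphi^-&\le c\eps W+\int_Au\,|\log(u/\eps)|,\label{eq_neg}\\
\int_Eu(\rho+|\varphi|)+W&\le c\max\Bigl\{\int_Eu\varphi+W,\ 0\Bigr\}+c\int_Eu(1+|\log u|).\label{eq_apriori}
\end{align}
Moreover, $\gamma(\tau)$ is bounded on $[1,\infty)$, and for $\alpha=0$ it has a positive lower bound.
\end{lemma}

For $\alpha=0$ we have $\varphi=\rho\ge0$. In that case \eqref{eq_neg} and \eqref{eq_apriori} hold for every $u\ge0$, without their last terms.

\begin{lemma}
\label{lem_refine}
The limit $\gamma=\lim_{\tau\to\infty}\gamma(\tau)$ exists. For each $\eps>0$ there are a cube $C$ and a number $B<\infty$ with the following property. For every sufficiently large $\tau$, some balanced quantizer on $C$ satisfies, at scales $(1/\tau,1)$,
\[
\En(q)\le(\gamma+\eps)|C|,\qquad \rho\le B,\qquad|\log w_j(i)|\le B.
\]
\end{lemma}

\begin{proof}
Define $\gamma=\liminf_{\tau\to\infty}\gamma(\tau)$. The second assertion then implies the first. Let $0<\eps<1$. There are arbitrarily large $\tau_0$ for which some finite weighted quantizer $q$ on a cube $C$ has energy at most $(\gamma+\eps/3)|C|$ at scales $(1/\tau_0,1)$. By joining translates of $q$, we may assume that $C$ has side $S\ge\tau_0$. By \eqref{eq_apriori} with $u=1$,
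\begin{equation}
\label{eq_cubebound}
\int_C\rho+W\le c|C|.
\end{equation}

\noindent1. We first discard the points that are separated from their central reproduction by a grid of intermediate size. Put $b=\tau_0^{-1/2}$ and take a uniformly shifted grid of cubic cells of side $b$. The probability that $x$ and $q_0(x)$ lie in different cells is at most
\[
k\|x-q_0(x)\|/b\le kb\rho(x)^{1/r}\le kb(1+\rho(x)).
\]
Let $G$ be the set of $x$ whose cell lies in $C$ and contains $q_0(x)$. Cells not contained in $C$ cover at most a fraction $2kb$ of $C$. Hence by \eqref{eq_cubebound} we can fix a shift for which $|C\setminus G|\le\eta|C|$, where $\eta=cb$ with $c\ge1$. We take $\tau_0$ so large that $\eta\le1$. Applying \eqref{eq_neg} with $u=1$ and with $\eta$ in place of $\eps$ gives
\begin{equation}
\label{eq_discard}
\int_G\varphi+W\le\En(q)+c\eta(1+|\log\eta|)|C|\le\En(q)+c\eta^\theta|C|.
\end{equation}

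\noindent2. Next we replace the pattern in each cell by small copies of itself. Given an integer $m\ge1$, split each cell $K$ into $m^{Lk}$ cubes of side $b/m^L$. Index them by $p=(p_1,\dots,p_L)\in\{1,\dots,m^k\}^L$. Let $T_{K,p}$ be the map of the form $x\mapsto m^{-L}x+v$ that takes $K$ onto the cube with index $p$. The set $G'=\bigcup_{K,p}T_{K,p}(G\cap K)$ lies in $C$ and has measure $|G|$.

Define a quantizer on $G'$ as follows. For $x\in G\cap K$, the $j$th label of $T_{K,p}x$ is $(i_j(x),p_j)$. The label $(i,p_j)$ inherits the weight and side codepoint of $i$. The central decoder maps $((i_1,p_1),\dots,(i_L,p_L))$ to $T_{K,p}\,a_0(i_1,\dots,i_L)$, where $K$ is the cell containing $a_0(i_1,\dots,i_L)$. By the definition of $G$, this is the cell in which the encoded point lies.

Use the scales $(1/(m^L\tau_0),1)$. The number of labels has been multiplied by $m^k$ and $\lambda$ has been divided by $m^k$, so $W$ is unchanged. The central term of $\rho$ has the same value at $T_{K,p}x$ as it had at $x$. Since $\|T_{K,p}x-x\|\le\sqrt k\,b$, the side terms increase by at most $cb(1+\rho(x))$. Thus the new energy exceeds the left side of \eqref{eq_discard} by at most $cb|C|$.

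\smallskip
\noindent3. Since $S\ge\tau_0\ge\eta^{-1/(k+r)}$, Lemma~\ref{lem_grid}(b) extends the new quantizer to a quantizer $q^{(m)}$ on $C$, with
\[
\En(q^{(m)})\le(\gamma+\eps/3+c\eta^\theta)|C|\le(\gamma+2\eps/3)|C|
\]
provided $\tau_0$ was chosen large enough. This choice does not depend on $m$. Because $q$ is finite, $\rho$ and $|\log w_j|$ are bounded for $q^{(m)}$ uniformly in $m$, and so is $W$.

If $(m-1)^L\tau_0<\tau\le m^L\tau_0$, use $q^{(m)}$ at scales $(1/\tau,1)$. This does not increase $\rho$, and it multiplies $W$ by at most $(m/(m-1))^k$. The energy is therefore at most $(\gamma+\eps)|C|$ for large $\tau$. To obtain a balanced quantizer, join $L^k$ translates into a cube of side $LS$, applying each cyclic permutation of the descriptions equally often.
\end{proof}

We now pass to general sources. Put $\omega(y)=y^\theta$ if $\alpha=0$ and $\omega(y)=y$ if $\alpha=1$. For a weighted quantizer on $\R^k$ with $W<\infty$ and an open set $O$, define
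\[
\Lambda(q,O)=\int_Of\varphi+W(O),\qquad\Gamma(O)=\int_O\bigl(\gamma\,\omega(f)-\alpha f\log f\bigr).
\]
The first integral is well defined by \eqref{eq_neg}. We omit $O$ when $O=\R^k$. Note that
\begin{equation}
\label{eq_lambda}
\Lambda(q)=\frac{D_0(q)}{s^r}+\frac1L\sum_{j=1}^L\Bigl(\frac{D_j(q)}{t^r}+U_j(q)\Bigr),\quad\text{where}\quad U_j(q)=\lambda\sum_iw_j(i)-\E\log w_j(i_j(X)).
\end{equation}
Let $\nu$ be the measure with density $(1-\theta)\gamma f^\theta$ if $\alpha=0$, and with density $f$ if $\alpha=1$. It is a positive multiple of $\mu_\alpha$.

\begin{proposition}
\label{prop_lag}
Let $f$ be admissible, and let the scales satisfy $t_n\to0$ and $\tau_n=t_n/s_n\to\infty$. Evaluate each weighted quantizer $q^n$ below at scales $(s_n,t_n)$.
\begin{itemize}
\item[(i)] If $\sup_n\Lambda(q^n)<\infty$, then $\liminf_n\Lambda(q^n,O)\ge\Gamma(O)$ for every open set $O$.
\item[(ii)] There is a sequence $(q^n)$ such that $\Lambda(q^n)\to\Gamma$ and, for $1\le j\le L$,
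\[
t_n^{-r}\bigl(D_j(q^n)-D_1(q^n)\bigr)\to0,\qquad U_j(q^n)-U_1(q^n)\to0.
\]
\item[(iii)] If $\Lambda(q^n)\to\Gamma$ and $O$ is open with $|\partial O|=0$, then $W_n(O)\to\nu(O)$ and
\[
\int_O\frac{\|x-q_0^n(x)\|^r}{s_n^r}\,dP\to\frac{k}{rL}\nu(O),\qquad
\frac1L\sum_{j=1}^L\int_O\frac{\|x-q_j^n(x)\|^r}{t_n^r}\,dP\to\frac{k(L-1)}{rL}\nu(O).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{eq_apriori} there is $M<\infty$ such that
\begin{equation}
\label{eq_M}
\int f(\rho_n+|\varphi_n|)+W_n\le M\quad\text{for all }n.
\end{equation}
In particular $D_j(q^n)\le LMt_n^r\to0$ for $1\le j\le L$.

Fix $0<\eta<1/2$. By the Lebesgue differentiation theorem and the Vitali covering theorem, there are finitely many disjoint closed cubes $C_m\subset O$ and numbers $y_m>0$ such that the sets $E_m=\{x\in C_m:|f(x)-y_m|\le\eta f(x)\}$ satisfy
\[
|C_m\setminus E_m|<\eta|C_m|,\qquad P\Bigl(O\setminus\bigcup_mE_m\Bigr)\le2\eta.
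\]
(Use small cubes centered at Lebesgue points where $f>0$, let $y_m$ be the value at the center, and require also that $P(C_m\setminus E_m)\le\eta P(C_m)$.) Choose disjoint open sets $O_m$ with $C_m\subset O_m\subset O$.

The side distortions tend to zero and $f\ge y_m/2$ on $E_m$. Hence the set of $x\in E_m$ with $q_j^n(x)\notin O_m$ for some $j\ge1$ has measure tending to zero. We can therefore find $E_{m,n}\subset E_m$, with $|E_m\setminus E_{m,n}|\to0$, on which $q^n$ uses only finitely many labels, all with side codepoints in $O_m$. Restrict $q^n$ to $E_{m,n}$ and to these labels. If $\alpha=0$, multiply both scales by $y_m^{-1/(k+r)}$. If $\alpha=1$, divide the weights by $y_m$. For large $n$, Lemma~\ref{lem_grid}(b) shows that the resulting energy is at least $(\gamma(\tau_n)-c\eta^\theta)|C_m|$. After multiplication by $\omega(y_m)$, this gives
\begin{equation}
\label{eq_local}
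y_m\int_{E_{m,n}}\varphi_n+W_n(O_m)\ge(\gamma(\tau_n)-c\eta^\theta)\,\omega(y_m)|C_m|-\alpha|E_{m,n}|\,y_m\log y_m.
\end{equation}

Sum over $m$. By \eqref{eq_M}, replacing $y_m$ by $f$ on the left changes the sum by at most $\eta M$. If we let $n\to\infty$ and then $\eta\to0$, the sum on the right tends to $\Gamma(O)$. Indeed, $y_m/f$ on $E_m$ and $|C_m|/|E_m|$ tend to $1$ uniformly. Also, the finite measures $\omega(f)\,dx$ and $\alpha f|\log f|\,dx$ are absolutely continuous with respect to $P$, so their mass on $O\setminus\bigcup_m E_m$ tends to zero.

It remains to consider $A=O\setminus\bigcup_mE_{m,n}$, for which $P(A)\le3\eta$ when $n$ is large. If $\alpha=0$, then $\int_Af\varphi_n\ge0$. If $\alpha=1$, then by \eqref{eq_neg},
\[
\int_Af\varphi_n\ge-c\eps M-\int_Af\,|\log(f/\eps)|.
\]
Letting $n\to\infty$, $\eta\to0$, and $\eps\to0$, in this order, proves (i).

\smallskip
\noindent(ii) By (i) and a diagonal argument, it suffices to construct sequences that satisfy the two balance conditions and have $\limsup_n\Lambda(q^n)$ arbitrarily close to $\Gamma$. Fix $\eps>0$ and take the quantizers of Lemma~\ref{lem_refine} for $\tau=\tau_n$. Let $\bar\varphi_n$ be the mean of $\varphi$ over $C$ and let $\bar W_n=W/|C|$, so that $\bar\varphi_n+\bar W_n\le\gamma+\eps$. We will tile space with small copies of these quantizers.

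The following fact will be used for all integrals. Suppose that the functions $g_n$ are uniformly bounded and periodic with respect to cubic tilings whose mesh tends to zero, and let $\bar g_n$ be their means. Then
\begin{equation}
\label{eq_periodic}
\int ug_n-\bar g_n\int u\to0\qquad\text{for all }u\in L^1(\R^k),
\end{equation}
because the tile averages of $u$ converge to $u$ in $L^1$.

Suppose $\alpha=1$. Dilate the quantizer by $t_n$ and tile $\R^k$ with translates of it, so that the tiles form the standard grid of some side $\Delta_n\to0$. Let $f_n$ be the function equal on each tile to the average of $f$ there. Multiply the weights of each tile by the value of $f_n$ on it. (On tiles of probability zero, use any labels of another tile.) The resulting quantizer has $W=\bar W_n$, and by \eqref{eq_periodic},
\[
\Lambda(q^n)=\bar\varphi_n+\bar W_n+h(f_n)+o(1).
\]
Now $h(f_n)=H(\lfloor X/\Delta_n\rfloor)+k\log\Delta_n$. By a theorem of R\'enyi and Csisz\'ar \cite{Ren59,Csi73}, this tends to $h(f)$ whenever $H(\lfloor X\rfloor)<\infty$. Thus $\limsup_n\Lambda(q^n)\le\Gamma+\eps$.

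Suppose $\alpha=0$. Put $K_l=[-2^l,2^l)^k$, fix $l_0$, and divide $K_{l_0}$ into equal cubes $C_m$. Let $y_m=\eps+P(C_m)/|C_m|$ and $\sigma_m=y_m^{-1/(k+r)}$. Tile space with copies of the quantizer dilated by $\sigma_mt_n$, and use on $C_m$ the copies that meet it. By \eqref{eq_periodic}, their contribution to $\Lambda(q^n)$ is
\[
\sigma_m^r\bar\varphi_nP(C_m)+\sigma_m^{-k}\bar W_n|C_m|+o(1)\le(\gamma+\eps)y_m^\theta|C_m|+o(1).
\]
As $\eps$ and the side of the $C_m$ tend to zero, the step function with values $y_m$ tends to $f$ in $L^1(K_{l_0})$. Hence $\sum_my_m^\theta|C_m|\to\int_{K_{l_0}}f^\theta$.

For $l>l_0$, put $S_l=2^{l+1}$ and $\kappa_l=S_l^{1+\delta/r}$. If $S_l\ge\kappa_ls_n$, use on $K_l\setminus K_{l-1}$ the quantizer of Lemma~\ref{lem_grid}(a) for $K_l$ and $\kappa_l$. All remaining shells share one tuple of labels, with all reproductions equal to $0$. In both cases $\rho(x)\le c\kappa_l^r\le c(4\|x\|)^{r+\delta}$ on the $l$th shell. Once $t_n\le1$, the shells contribute at most
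\[
c\int_{\R^k\setminus K_{l_0}}(4\|x\|)^{r+\delta}\,dP+4^k\sum_{l>l_0}S_l^{-\delta k/(rL)}+\lambda_n
\]
to $\Lambda(q^n)$. This is arbitrarily small for large $l_0$ and $n$.

For both values of $\alpha$, the balance conditions follow from \eqref{eq_periodic}, because the tile quantizers are balanced. The shell quantizers contribute equally to all descriptions.

\smallskip
\noindent(iii) We localize optimality in the manner of \cite{Buc84,KrLi12}. Let $O'$ be the complement of the closure of $O$. Then $\Lambda(q^n,O)+\Lambda(q^n,O')\le\Lambda(q^n)$ and $\Gamma(O)+\Gamma(O')=\Gamma$. Applying (i) to both sets shows that $\Lambda(q^n,O)\to\Gamma(O)$.

By \eqref{eq_M}, it suffices to identify the limits along a subsequence on which the central term, the side term, and $W_n(O)$ converge. Call these limits $x$, $y$, and $z$. Replace the scales by $(\sigma s_n,\sigma't_n)$ and multiply all weights by $\kappa$, where $\sigma,\sigma',\kappa>0$ and $\kappa=1$ if $\alpha=0$. The Lagrangians remain bounded by \eqref{eq_M}, so (i) gives
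\[
(\sigma^{-r}-1)x+(\sigma'^{-r}-1)y+\bigl(\kappa(\sigma\sigma'^{L-1})^{k/L}-1\bigr)z-P(O)\log\kappa\ge0.
\]
The left side vanishes at $\sigma=\sigma'=\kappa=1$, so its derivatives in the free variables vanish there too. This yields $rx=kz/L$ and $ry=k(L-1)z/L$. If $\alpha=1$, the derivative in $\kappa$ gives $z=P(O)$. If $\alpha=0$, the identity $x+y+z=\Gamma(O)$ gives $z=(1-\theta)\Gamma(O)$. In both cases $z=\nu(O)$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm_main}.}
Let $\Phi(z)=z$ if $\alpha=0$ and $\Phi(z)=1+\log z$ if $\alpha=1$. Then
\begin{equation}
\label{eq_U}
U_j(q)\ge\Phi\bigl(\lambda e^{R_j^\alpha(q)}\bigr).
\end{equation}
For $\alpha=0$ this is an equality. For $\alpha=1$ it follows from the nonnegativity of relative entropy and from $u-\log u\ge1$. Equality then holds for $w_j(i)=P(i_j(X)=i)/\lambda$, after labels of probability zero have been removed by changing the encoders on a null set.

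Define $x_*,y_*,z_*>0$ by
\[
x_*=\frac{k}{rL}\nu(\R^k),\qquad y_*=(L-1)x_*,\qquad x_*+y_*+\Phi(z_*)=\Gamma.
\]
Thus $z_*=(1-\theta)\gamma\int f^\theta$ if $\alpha=0$, and $z_*=e^{\gamma+h(f)-1-k/r}$ if $\alpha=1$. Choose the scales so that
\begin{equation}
\label{eq_scales}
d_n=y_*t_n^r,\qquad\lambda_ne^{R_n}=z_*.
\end{equation}
Since $t_n/s_n=(t_n^k/\lambda_n)^{L/k}$, condition \eqref{eq_regime} says that $t_n\to0$ and $t_n/s_n\to\infty$.

Let $q^n$ satisfy the constraints $(R_n,d_n)$, and give it the weights that attain equality in \eqref{eq_U}. By \eqref{eq_lambda},
\begin{equation}
\label{eq_feasible}
\Lambda(q^n)\le s_n^{-r}D_0(q^n)+\Gamma-x_*.
\end{equation}
Apply Proposition~\ref{prop_lag}(i) along any subsequence on which the right side is bounded. It follows that $\liminf_ns_n^{-r}D^\alpha_f(R_n,d_n)\ge x_*$.

Conversely, take the sequence of Proposition~\ref{prop_lag}(ii). By (iii), \eqref{eq_lambda}, and the balance conditions,
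\[
s_n^{-r}D_0(q^n)\to x_*,\qquad t_n^{-r}D_j(q^n)\to y_*,\qquad U_j(q^n)\to\Phi(z_*)\qquad(1\le j\le L).
\]
So $D_j(q^n)=(1+o(1))d_n$, and $R_j^\alpha(q^n)\le R_n+o(1)$ by \eqref{eq_U}. If we carry out this construction for $(R_n-\eps,e^{-\eps}d_n)$, the constraints $(R_n,d_n)$ hold for large $n$, and $s_n^r$ is multiplied by $e^{\eps(Lr/k+L-1)}$. Letting $\eps\to0$ shows that $s_n^{-r}D^\alpha_f(R_n,d_n)\to x_*$.

By \eqref{eq_scales}, the limit in the theorem therefore exists and equals $x_*y_*^{L-1}z_*^{Lr/k}$. This is $Q_\alpha Z_\alpha(f)^L$, where
\[
Q_\alpha=(L-1)^{L-1}\Bigl(\frac k{rL}\Bigr)^L\times
\begin{cases}((1-\theta)\gamma)^{L/\theta}&\text{if }\alpha=0,\\ e^{Lr(\gamma-1)/k-L}&\text{if }\alpha=1.\end{cases}
\]
Lemma~\ref{lem_neg} shows that $0<Q_\alpha<\infty$. \qed

\begin{corollary}
\label{cor_dens}
Under the conditions of Theorem~\ref{thm_main}, suppose that $q^n$ satisfies the constraints $(R_n,d_n)$ and that $D_0(q^n)/D_f^\alpha(R_n,d_n)\to1$. Then for every open set $O$ with $|\partial O|=0$,
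\[
\lim_{n\to\infty}\frac{\int_O\|x-q_0^n(x)\|^r\,dP}{D_0(q^n)}=\lim_{n\to\infty}\frac{\sum_{j=1}^L\int_O\|x-q_j^n(x)\|^r\,dP}{Ld_n}=\mu_\alpha(O).
\]
If $\alpha=0$, the fraction of all labels whose side codepoint lies in $O$ also tends to $\mu_0(O)$.
\end{corollary}

\begin{proof}
Use the scales and weights of the preceding proof. By \eqref{eq_feasible} and Proposition~\ref{prop_lag}(i), $\Lambda(q^n)\to\Gamma$. Now apply part (iii) to $O$ and to $\R^k$.
\end{proof}

\begin{remark}
The corollary implies that the normalized distortion measures converge weakly to $\mu_\alpha$. Suppose $q^n$ is used for another density $uf$, where $u$ is bounded and continuous. Then its central distortion and its total side distortion are both multiplied by $\int u\,d\mu_\alpha+o(1)$.
\end{remark}

\section{Bounds on the constant}
\label{sec_const}

In this section $L=r=2$. Let $\zeta_k$ be Zador's fixed-rate constant. Thus for a bounded Borel set $E$ of positive measure,
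\begin{equation}
\label{eq_zador}
\min_{a_1,\dots,a_N}\int_E\min_i\|x-a_i\|^2\,dx\sim\zeta_k|E|^{1+2/k}N^{-2/k}\qquad(N\to\infty)
\end{equation}
by \cite[Thm.~6.2]{GrLu00}, and $\zeta_1=1/12$. Applying Theorem~\ref{thm_main} to the uniform density on the unit cube shows that $Q_1\le Q_0$.

\begin{theorem}
\label{thm_bounds}
In every dimension $k$,
\begin{equation}
\label{eq_hom}
Q_1\le Q_0<\zeta_k\,\frac{k(k+2)}{16\pi(k+1)^2}\Bigl(\frac{k!}{(k/2)!}\Bigr)^{2/k},
\end{equation}
where $(k/2)!$ is defined by the gamma function. For $k=1$,
\begin{equation}
\label{eq_scalar}
\frac1{96\pi e}\le Q_1\le Q_0<\frac1{672}.
\end{equation}
\end{theorem}

The upper bounds rest on the following lemma, whose proof is in the Appendix. In it, $p_1$ and $p_2$ are the densities of the two side codebooks. The function $\ell$ gives the size of a central cell in terms of the difference of its two side codepoints.

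\begin{lemma}
\label{lem_meso}
Let $p_1,p_2\ge0$ be bounded Borel functions on $\R^k$ with period $T$ in each coordinate and with mean $1$. Let $\ell\ge0$ be a bounded Borel function with compact support. Suppose that the pair $(M,U)$ has probability density
\[
T^{-k}\ell(u)\,p_1(m+u/2)\,p_2(m-u/2),\qquad(m,u)\in[0,T)^k\times\R^k,
\]
and that $Y$, defined on the same probability space, is uniform on $[0,T)^k$. Then
\[
Q_0\le\zeta_k\,\E\bigl[\ell(U)^{2/k}\bigr]\Bigl(\tfrac14\E\|U\|^2+\E\|Y-M\|^2\Bigr).
\]
\end{lemma}

\begin{remark}
Evenly spread codebooks correspond to $p_1=p_2=1$ and $Y=M$. Taking $\ell$ constant on a ball gives the constant of \cite{VSS01}, with $\zeta_k$ in place of the second moment of a lattice. The right side of \eqref{eq_hom} is the best that any $\ell$ can give when $p_1=p_2=1$. To see this, rescale so that $\E\|U\|^2=k/(2k+2)$ and apply H\"older's inequality to $\int\ell(u)(1-\|u\|^2)_+\,du\ge(k+2)/(2k+2)$. Equality holds when $\ell$ is proportional to $(1-\|u\|^2)_+^{k/2}$. For $k=1$ the resulting value is $1/(64\pi^2)$, which is the $2.67$\,dB of Tian and Hemami.
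\end{remark}

\noindent\emph{Proof of Theorem~\ref{thm_bounds}.}
Put $v(u)=(1-\|u\|^2)_+$. Given $p_1$ and $p_2$, let $\bar p(u)$ be the mean over $m$ of $p_1(m+u/2)p_2(m-u/2)$, and set
\[
V_0=\int v^{k/2}\bar p,\qquad V_1=\int v^{k/2+1}\bar p,\qquad\beta=V_1/V_0.
\]
With $\ell=v^{k/2}/V_0$ we have $\E v(U)=\beta$, so Lemma~\ref{lem_meso} gives
\begin{equation}
\label{eq_test}
Q_0\le\zeta_k\,\beta V_0^{-2/k}\Bigl(\frac{1-\beta}4+\E\|Y-M\|^2\Bigr).
\end{equation}
In both examples below, $M$ has density $T^{-k}(1+g'(m_1))$, where $g$ is smooth and $T$-periodic with $g(0)=0$. Then $Y=(M_1+g(M_1),M_2,\dots,M_k)$ is uniform on $[0,T)^k$. Since $\int_0^Tg^2g'=0$, the expectation $\E\|Y-M\|^2$ is the mean of $g^2$ over a period.

\smallskip
\noindent1. We prove \eqref{eq_hom}. The integral $\int v(u)^{k/2+1}\cos(\xi u_1)\,du$ is a positive multiple of $J_{k+1}(\xi)/\xi^{k+1}$, where $J_{k+1}$ is the Bessel function. Fix $\xi>0$ for which it is negative, and let
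\[
p_1(a)=1+\eps\cos\xi a_1,\qquad p_2(a)=1-\eps\cos\xi a_1.
\]
The part of $p_1(m+u/2)p_2(m-u/2)$ that is even in $u$ equals $1-\frac12\eps^2(\cos\xi u_1+\cos2\xi m_1)$. Since $\ell$ is even, it follows that $g=O(\eps^2)$ and $\E\|Y-M\|^2=O(\eps^4)$. Compared with $\eps=0$, the number $V_1$ increases by a positive multiple of $\eps^2$, and $V_0$ changes by $O(\eps^2)$.

At $\eps=0$ we have $V_0=\pi^{k/2}(k/2)!/k!$ and $\beta=(k+2)/(2k+2)$, so the right sides of \eqref{eq_test} and \eqref{eq_hom} agree. Consider the logarithm of
\[
\beta(1-\beta)V_0^{-2/k}=V_1(V_0-V_1)V_0^{-2-2/k}.
\]
Its partial derivatives in $V_0$ and $V_1$ at $\eps=0$ are
\[
\frac1{V_0}\Bigl(\frac1{1-\beta}-2-\frac2k\Bigr)=0,\qquad\frac1{V_0}\Bigl(\frac1\beta-\frac1{1-\beta}\Bigr)<0.
\]
The right side of \eqref{eq_test} therefore decreases by a positive multiple of $\eps^2$, up to $O(\eps^4)$. This proves \eqref{eq_hom}.

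\smallskip
\noindent2. For the upper bound in \eqref{eq_scalar}, let $k=T=1$ and
\[
p_1(a)=\tfrac23(1+\cos2\pi a)^2=1+\tfrac43\cos2\pi a+\tfrac13\cos4\pi a,\qquad p_2(a)=p_1(a+\tfrac12).
\]
The even part in $u$ of $p_1(m+u/2)p_2(m-u/2)$ is
\[
1-\tfrac89\cos2\pi u+\tfrac1{18}\cos4\pi u+\bigl(\tfrac23\cos2\pi u-\tfrac89\bigr)\cos4\pi m+\tfrac1{18}\cos8\pi m.
\]
We have $\int v^{1/2}\cos(2\pi nu)\,du=\frac\pi2b_n$ and $\int v^{3/2}\cos(2\pi nu)\,du=\frac{3\pi}8b_n'$, where $b_0=b_0'=1$ and
\[
b_n=\frac{J_1(2\pi n)}{\pi n},\qquad b_n'=\frac{2J_2(2\pi n)}{(\pi n)^2}\qquad(n\ge1).
\]
To within $10^{-6}$,
\[
b_1=-0.067603,\quad b_2=-0.024594,\quad b_1'=-0.058337,\quad b_2'=-0.009225.
\]
Put $A=1-\frac89b_1+\frac1{18}b_2=1.05872\ldots$ and $A'=1-\frac89b_1'+\frac1{18}b_2'=1.05134\ldots$. Then $V_0=\pi A/2$ and $\beta=3A'/(4A)\in(0.7447,0.7448)$. The density of $M$ is $1+g_1\cos4\pi m+g_2\cos8\pi m$, where
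\[
g_1=\frac{\frac23b_1-\frac89}{A}=-0.88215\ldots,\qquad g_2=\frac1{18A}=0.05247\ldots.
\]
Hence $\E(Y-M)^2=g_1^2/(32\pi^2)+g_2^2/(128\pi^2)<0.002467$, and \eqref{eq_test} gives
\[
Q_0<\frac1{12}\cdot\frac{0.7448}{(1.0587\,\pi/2)^2}\Bigl(\frac{0.2553}4+0.002467\Bigr)<0.001488<\frac1{672}.
\]

\smallskip
\noindent3. The lower bound in \eqref{eq_scalar} uses Ozarow's auxiliary noise \cite{Oza80}. Let $X$ be uniform on $[0,1]$, let $q$ satisfy the constraints $(R,d)$, and write $K_j=i_j(X)$. A set of measure $p$ has second moment at least $p^3/12$ about any point. By Jensen's inequality, therefore, $D_0(q)\ge e^{-2H(K_1,K_2)}/12$. Let $X'$ be the sum of $X$ and an independent centered Gaussian variable of variance $d$. Since $I(K_1;K_2\mid X')\ge0$,
\begin{align*}
I(K_1;K_2)&\ge h(X')-h(X'|K_1)-h(X'|K_2)+h(X'|K_1,K_2)\\
&\ge0-\log(4\pi ed)+\tfrac12\log(2\pi ed)=-\tfrac12\log(8\pi ed).
\end{align*}
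As $H(K_1,K_2)\le2R-I(K_1;K_2)$, we obtain $e^{4R}dD_0(q)\ge1/(96\pi e)$. Theorem~\ref{thm_main} now gives the claim. \qed

\section{Concluding remarks}
\label{sec_concl}

We have shown that the distortion product law, known for particular multiple description quantizers, also holds for optimal ones. Its constant is the same for all admissible sources and for all tradeoffs in the range \eqref{eq_regime}.

The value of the constant remains open, even for $k=1$ and $L=r=2$. There \eqref{eq_scalar} places the gap to the rate-distortion bound between $1.53$\,dB and $2.40$\,dB, and we have no reason to think that our choice of $p_1$, $p_2$, and $\ell$ is the best one. We also do not know whether $Q_0=Q_1$. For a single description, the corresponding equality is predicted by Gersho's conjecture \cite{Ger79}.

Our model has no distortion constraint for a receiver that gets more than one but fewer than $L$ descriptions. For $L\ge3$, such constraints can introduce further length scales. It would be interesting to know whether the operation of Lemma~\ref{lem_refine} can be adapted to each of them.

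\section{Appendix}

\noindent\emph{Proof of Lemma~\ref{lem_grid}.}
(a) Put $b=\min(S,\kappa t)\ge\kappa s$ and $m=\lceil(b/(\kappa s))^{1/L}\rceil\le2(b/(\kappa s))^{1/L}$. Cover $C$ by at most $(2S/b)^k$ disjoint cubic blocks of side $b$. Split each block into $m^{Lk}$ cubes of side $b/m^L\le\kappa s$, indexed by $\{1,\dots,m^k\}^L$. The $j$th label of $x$ names its block and the $j$th entry of the index of its small cube. The side decoders return the center of the block, and the central decoder returns the center of the small cube. Then $\rho\le c\kappa^r$ and
\[
W\le\lambda(2Sm/b)^k\le\bigl(4(S/\kappa)(\kappa t/b)^{1-1/L}\bigr)^k,
\]
which is the stated bound.

(b) Take $\kappa=\eta^{-1/(k+r)}$ and use the quantizer of (a) on $C\setminus E$. Since $S\ge\kappa t$, the added energy is at most $(c\kappa^r\eta+4^k\kappa^{-k})|C|\le c\eta^\theta|C|$. \qed

\medskip
\noindent\emph{Proof of Lemma~\ref{lem_neg}.}
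Let $\psi=\varphi-\rho/2$. We claim that
\begin{equation}
\label{eq_exp}
\int_Ee^{-\psi}\le cW.
\end{equation}
Divide $\R^k$ into grid cubes $K$ of side $t$, and put
\[
m_j(K)=\sum_iw_j(i)\exp\Bigl(-\frac{\operatorname{dist}(a_j(i),K)^r}{2t^r}\Bigr).
\]
Then $\sum_Km_j(K)\le c\sum_iw_j(i)$. Split $K\cap E$ according to the tuple of labels. On each part, bound the side errors below by $\operatorname{dist}(a_j(i_j),K)$, and integrate the factor $\exp(-L\|x-a_0\|^r/(2s^r))$ over all of $\R^k$. Summing over the tuples gives
\[
\int_{K\cap E}e^{-L\psi}\le cs^k\prod_{j=1}^Lm_j(K).
\]
By H\"older's inequality and the inequality of arithmetic and geometric means,
\[
\int_{K\cap E}e^{-\psi}\le t^{k(1-1/L)}\Bigl(cs^k\prod_jm_j(K)\Bigr)^{1/L}\le\frac{c\lambda}L\sum_jm_j(K).
\]
Summing over $K$ proves \eqref{eq_exp}.

The inequality $uy\le\eps e^y+u\log(u/\eps)$, used with $y=-\psi$ on $\{\psi<0\}$, now gives \eqref{eq_neg} with $\psi^-$ in place of $\varphi^-$. Since $\varphi^-\le\psi^-$, \eqref{eq_neg} follows. Choosing $\eps$ to be a small constant, we get $\int_Eu\psi^-\le W/2+F$, where $F=c\int_Eu(1+|\log u|)$. Hence
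\[
\int_Eu\Bigl(\frac\rho2+\psi^+\Bigr)+\frac W2\le\int_Eu\varphi+W+F.
\]
Together with $|\varphi|\le\rho/2+\psi^++\psi^-$, this proves \eqref{eq_apriori}.

The last display with $u=1$ on a cube shows that $\gamma(\tau)\ge-c$. Lemma~\ref{lem_grid}(a) with $\kappa=1$ and $S=t$ shows that $\gamma(\tau)\le c$. If $\alpha=0$, then $\psi=\rho/2$, so \eqref{eq_exp} and Jensen's inequality give $\gamma(\tau)\ge\min_{y\ge0}(y+e^{-y/2}/c)>0$. \qed

\medskip
\noindent\emph{Proof of Lemma~\ref{lem_meso}.}
We begin with an observation. Consider finite quantizers with unit weights for the uniform distribution on a fixed cube $C$. Suppose that they have $(1+o(1))N$ labels in each description, and that their mean side distortion $d=(D_1+D_2)/2>0$ does not depend on $N$. Then
\begin{equation}
\label{eq_obs}
\liminf_{N\to\infty}N^{4/k}dD_0\ge Q_0|C|^{4/k}.
\end{equation}
Indeed, by scaling we may take $|C|=1$, so that $\Lambda=\En$ and $\Gamma=\gamma$. Choose the scales by \eqref{eq_scales}, with $e^R$ equal to the mean number of labels. Then $t/s\to\infty$, and \eqref{eq_lambda} gives $s^{-r}D_0+\gamma-x_*=\En\ge\gamma(t/s)\to\gamma$. This is \eqref{eq_obs}.

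Let $V$ be uniform on $T\{0,\dots,n-1\}^k$ and independent of $(M,U,Y)$. Put
\[
X=Y+V,\qquad A=M+V+U/2,\qquad B=M+V-U/2.
\]
Then $X$ is uniform on a cube $C$ of side $nT$, and
\[
\tfrac12\bigl(\E\|X-A\|^2+\E\|X-B\|^2\bigr)=\tfrac14\E\|U\|^2+\E\|Y-M\|^2=:d_*.
\]
The vectors $A$ and $B$ lie in a cube $C'$ of side $(n+n_0)T$, where the integer $n_0$ does not depend on $n$. Their joint density is $|C|^{-1}\tilde\ell(a,b)p_1(a)p_2(b)$, where $\tilde\ell(a,b)=\ell(a-b)$ if $(a+b)/2\in C$ and $\tilde\ell(a,b)=0$ otherwise. Let $\pi_j$ be the probability measure with density $p_j/|C'|$ on $C'$.

Divide $C'$ into cubes $F_i$, and $C$ into cubes $K$, all of diameter at most $\eps$. Split each $K$ into Borel sets of measures $|C|\Pr(X\in K,A\in F_i,B\in F_l)$, indexed by the pairs $(i,l)$. Let $E_{il}$ be the union over $K$ of the sets with index $(i,l)$. Then $|E_{il}|=\iint_{F_i\times F_l}\tilde\ell p_1p_2$, and by H\"older's inequality,
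\begin{equation}
\label{eq_holder}
|E_{il}|^{1+2/k}\le\bigl(|C'|^2\pi_1(F_i)\pi_2(F_l)\bigr)^{2/k}\iint_{F_i\times F_l}\tilde\ell^{\,1+2/k}p_1p_2.
\end{equation}

In description $j$, give $F_i$ a group of $\lceil N\pi_j(F_i)\rceil$ labels, all decoded to the center of $F_i$. If $|E_{il}|>0$, use the pairs formed from group $i$ of the first description and group $l$ of the second to index an optimal single description quantizer for $E_{il}$. This defines the encoders and the central decoder. Each description has $N+O(1)$ labels. The mean side distortion does not depend on $N$, and it is at most $(\sqrt{d_*}+2\eps)^2$ by Minkowski's inequality. By \eqref{eq_zador} and \eqref{eq_holder},
\[
\limsup_{N\to\infty}N^{4/k}D_0\le\zeta_k\frac{|C'|^{4/k}}{|C|}\iint\tilde\ell^{\,1+2/k}p_1p_2=\zeta_k|C'|^{4/k}\,\E\bigl[\ell(U)^{2/k}\bigr].
\]
Insert these bounds in \eqref{eq_obs}, and let $\eps\to0$ and then $n\to\infty$. Since $|C'|/|C|\to1$, the lemma follows. \qed

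\end{document}
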